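\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ketbra}[1]{|#1\rangle\langle #1|}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Elin}{E_{\rm lin}}
\newcommand{\qed}{\hfill$\blacksquare$}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Sharp error bounds for convex roof entanglement measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast semidefinite relaxations on $N$ copies of a system
approach a convex roof. For polynomial measures, such as the linear entropy of
entanglement, the error is $O(N^{-4})$ uniformly over all states, and this
exponent is optimal. The bound amounts to a de Finetti theorem that keeps the
one-copy marginal exactly. For the entanglement of formation we give an explicit
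relaxation with error $O(N^{-2})$ and prove that no fixed $N$-copy observable
does better. More generally, any order below four at which a measure can be
approximated by polynomials on pure states is also attained on mixed states.
Finally, a modified program yields the linear entropy of entanglement to constant
accuracy from $O(\sqrt d)$ copies, where $d$ is the smaller local dimension.
\end{abstract}

\maketitle

Many entanglement measures are first defined for pure states and then extended
to mixed states by minimizing over all decompositions. The entanglement of
formation \cite{BDSW} and the three-tangle \cite{CKW} are convex roofs of this
kind. Every decomposition gives an upper bound. To certify entanglement one needs
a lower bound, and to know its amount one also needs the error of that bound.

T\'oth, Moroder and G\"uhne \cite{TMG} expressed the roof of a polynomial as an
optimization over symmetric separable states with a given marginal. Replacing
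these by symmetric $N$-copy states with positive partial transpose (PPT)
\cite{DPS} gives a convergent sequence of semidefinite programs. Van Cleemput,
G\"uhne and Rico \cite{CGR} recently extended the method to all continuous
functions of the Schmidt coefficients. Their convergence theorems are stated
without a rate.

For the separability problem itself, much more is known. One-sided PPT extensions
converge as $N^{-2}$ \cite{NOP,FF}. Zhao and Gan \cite{ZG} and Blomenhofer
{\it et al.} \cite{Blom} found the rate $N^{-4}$ for sums of squares, and Zeiss
and Berta \cite{ZB} obtained the optimal trace-norm bound $O(N^{-4})$ for
two-sided symmetric PPT extensions. Two obstacles separate these bounds from
convex roofs. First, the approximating separable state need not have the
prescribed marginal. Correcting this by the usual continuity argument
\cite{Nielsen} costs a square root, so that only $N^{-2}$ remains uniformly in
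the state. Second, a nonpolynomial measure needs objectives whose degree grows
with $N$, and a bound at fixed degree does not control these.

In this paper, we remove both obstacles. (i) For polynomial roofs we prove the
optimal uniform error $O(N^{-4})$. (ii) Our bound holds for degrees proportional
to $N$. This gives optimal rates for nonpolynomial measures, including $N^{-2}$
for the entanglement of formation. (iii) For the linear entropy of entanglement
we construct a program whose size is subexponential in the local dimension.
Throughout, logarithms are natural and $C$ stands for absolute constants, unless
stated otherwise.

\emph{Convex roofs of polynomials.}---The roof of a continuous function $f$ of
pure states is
\be
E_f(\varrho)=\min_{\{p_i,\psi_i\}}\sum_i p_i f(\psi_i),
\ee
where $\varrho=\sum_ip_i\ketbra{\psi_i}$. We use its dual form \cite{Legendre},
\be\label{dual}
E_f(\varrho)=\sup\{\Tr(W\varrho):\ \bra\psi W\ket\psi\le f(\psi)\ \forall\psi\}.
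\ee
A polynomial of degree $k$ is a function
$P(\psi)=\Tr(M\ketbra\psi^{\otimes k})$ with Hermitian $M$. Lower degrees are
included, and $\|P\|$ is the maximum of $|P|$ on pure states. The linear entropy
of entanglement, $\Elin(\psi)=1-\Tr\,\psi_A^2$, has degree two. Here $\psi_A$ is
the reduced state. For $N\ge k$, the relaxation of Ref.~\cite{TMG} reads
\begin{eqnarray}\label{sdp}
E_P^{(N)}(\varrho)=\min_\omega&&\Tr(M\omega_{1\ldots k}),\\
\text{s.t.}&&\omega\ge0\text{ supported on }\Sym^N,\nonumber\\
&&\omega\text{ PPT for }\lfloor N/2\rfloor:\lceil N/2\rceil,\nonumber\\
&&\omega_1=\varrho.\nonumber
\end{eqnarray}
Further PPT conditions can only raise this lower bound.

The difficulty is that a nearly optimal $W$ in Eq.~\eqref{dual} can be
arbitrarily large when $\varrho$ has small eigenvalues. We therefore need an
estimate in which $W$ does not appear. To this end, we extend $P$ to unnormalized
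vectors by $\hat P(v)=|v|^2P(v/|v|)$ and define the seminorm
\be
\kappa(P)=\max_{|u|=|w|=1}\Big|\frac{d^4}{d\lambda^4}\hat P(u+\lambda w)
\Big|_{\lambda=0},
\ee
with $\lambda$ real. The extension of $\bra\psi W\ket\psi$ is exactly quadratic,
so its fourth derivatives vanish. Our proof adapts the localization method of
Refs.~\cite{ZG,ZB} to coordinates in which only such fourth derivatives enter.
A symmetry argument then shows that localization does not raise the degree of
$P$, which lets $k$ grow with $N$. The outcome is our main result.

\textbf{Observation 1.}---Let $\varrho$ have rank at most $r$, let $P$ have degree
$k$, and let $N\ge12kr$. Then
\be\label{main}
0\le E_P(\varrho)-E_P^{(N)}(\varrho)\le C\kappa(P)\frac{r^5}{N^4}.
\ee
Moreover,
\be\label{bern}
\kappa(P)\le Ck^4\|P\|.
\ee
The proofs of this and the following statements are in the Supplement.

Observation 1 contains a de Finetti theorem. Fix a feasible $\omega$ and apply the
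minimax theorem to $\Tr[M(\sigma-\omega_{1\ldots k})]$. Here $M$ ranges over
Hermitian contractions, and $\sigma=\sum_ip_i\ketbra{\psi_i}^{\otimes k}$ over the
compact convex set obtained from decompositions of $\omega_1$. This yields a
decomposition with
\begin{gather}
\sum_ip_i\ketbra{\psi_i}=\omega_1,\nonumber\\
\Big\|\omega_{1\ldots k}-\sum_ip_i\ketbra{\psi_i}^{\otimes k}\Big\|_1
\le C\frac{k^4r^5}{N^4}.\label{definetti}
\end{gather}

The exponent cannot be improved, even for the main example of Ref.~\cite{TMG}.

\textbf{Observation 2.}---There are fixed local dimensions and a constant $c>0$
such that, for every large $N$, some state $\varrho_N$ satisfies
\be
\Elin(\varrho_N)-\Elin^{(N)}(\varrho_N)\ge c/N^4.
\ee
This remains true if $\omega$ must be PPT for all bipartitions.

\emph{Incomplete information.}---Suppose that only some values
$\Tr(O_i\varrho)=v_i$ are known. One then imposes these on $\omega_1$ in
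Eq.~\eqref{sdp} \cite{TMG}. Since Eq.~\eqref{main} is uniform, we may minimize it
over all compatible states. Thus the smallest roof compatible with the data is
also found with error \eqref{main}, where $r$ is now the dimension of the system.
This holds for all consistent data, including data on the boundary of the
physical region. It covers the quantum Fisher information, which is four times
the roof of the variance \cite{QFI}.

\emph{Nonpolynomial measures.}---Let $e_k(f)$ be the smallest value of $\|f-P\|$
over polynomials of degree $k$. For a pure $\varrho=\ketbra\psi$, the only
feasible $\omega$ is $\ketbra\psi^{\otimes N}$. Hence any fixed $N$-copy objective
has worst-case error at least $e_N(f)$, even if separability is imposed exactly.
Below the fourth order, this is the only limitation.

\textbf{Observation 3.}---Let $0<\alpha<4$ and $e_k(f)\le Ak^{-\alpha}$ for all
$k\ge1$. For every $r$ and $N\ge12r^{5/4}$ there is a polynomial $P\le f$ of
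degree at most $N$ such that all states of rank at most $r$ satisfy
\be
0\le E_f(\varrho)-E_P^{(N)}(\varrho)\le C_\alpha A\,(r^{5/4}/N)^{\alpha},
\ee
where $C_\alpha$ depends only on $\alpha$.

In a fixed dimension, the order $N^{-\alpha}$ is therefore attainable on all mixed
states if and only if it is attainable on pure states. Lipschitz functions have
$e_k(f)=O(1/k)$ \cite{Ragozin}. So the roofs of the concurrence, the geometric
measure and the three-tangle are all obtained with error $O(1/N)$.

\emph{Entanglement of formation.}---Let $E_F$ be the roof of
$S(\psi)=-\Tr(\psi_A\ln\psi_A)$, and let $d=d_A\le d_B$. In this case the objective
can be written down explicitly. For $x=\sin^2(\phi/2)$ we have
$-\ln x=2\ln2+2\sum_{j\ge1}\cos(j\phi)/j$. Multiplying by $x$ gives the known
Chebyshev series (cf.\ Ref.~\cite{WBS})
\be\label{series}
-x\ln x=\big(2\ln2-\tfrac32\big)x+\sum_{j\ge2}\frac{1-T_j(1-2x)}{j(j^2-1)}.
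\ee
We truncate it and set
\be\label{Sk}
S_k(\psi)=2\ln2-\tfrac32+\sum_{j=2}^k
\frac{\Tr[\openone-T_j(\openone-2\psi_A)]}{j(j^2-1)}.
\ee
The $j$th trace is a polynomial of degree $j$ with values in $[0,2d]$. Summing the
tail, and applying Eq.~\eqref{bern} term by term, we find
\be
0\le S-S_k\le\frac{d}{k(k+1)},\qquad \kappa(S_k)\le Cdk^2.
\ee
By Observation 1, the total error is at most $d/k^2+Cdk^2r^5/N^4$. Balancing the
two terms gives the first part of the next statement.

\textbf{Observation 4.}---For $N\ge12r^{5/4}$ and
$k=\lfloor N/(12r^{5/4})\rfloor$, all states of rank at most $r$ satisfy
\be\label{eof}
0\le E_F(\varrho)-E_{S_k}^{(N)}(\varrho)\le C\frac{d\,r^{5/2}}{N^2}.
\ee
Conversely, every fixed $N$-copy objective has an error of at least $1/(32N^2)$ on
some pure two-qubit state.

The hierarchy of Ref.~\cite{CGR}, before discretization of the spectra, maximizes
over all symmetric polynomials of the spectrum that lie below $S$. Since $S_k$ is
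one of these, that hierarchy also obeys Eq.~\eqref{eof}. The converse part of
Observation 4 does not apply to it, because its objective depends on $\varrho$.

\emph{Large local dimensions.}---The bounds above need more copies than the rank
of the state. Jeronimo, Wu and Xu \cite{JWX} proved a de Finetti bound of order
$\sqrt r/N$ for two-copy marginals. For a full-rank state on $d\times d$, this
still asks for $N\sim d$ copies, and hence a program of size exponential in $d$.
For $\Elin$ we now reduce the number of copies to order $\sqrt d$.

The idea is to compare $\psi_A$ with an auxiliary state of low rank. We add $N$
copies of a system $A'K$ with $A'\cong A$ and $\dim K=s$. With $\mathcal F$ the
flip operator, let
\be
M=\openone-2\mathcal F_{A_1A_1'}+\mathcal F_{A_1'A_2'}.
\ee
On copies of pure states $\psi$ of $AB$ and $\varphi$ of $A'K$, this operator has
the expectation value
\be\label{sketch}
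\Elin(\psi)+\|\psi_A-\varphi_{A'}\|_2^2.
\ee
We define
\begin{eqnarray}\label{sdp2}
\tilde E(\varrho)=\min_\Omega&&\tfrac{s}{s+1}\Tr(M\Omega),\\
\text{s.t.}&&\Omega\ge0,\quad\Omega_{A_1B_1}=\varrho,\nonumber
\end{eqnarray}
where $\Omega$ is supported on $\Sym^N(AB)\otimes\Sym^N(A'K)$. No PPT condition is
needed.

\textbf{Observation 5.}---For all $\varrho$, $s\ge1$ and $N\ge2$,
\be\label{sqrtd}
0\le\Elin(\varrho)-\tilde E(\varrho)\le\frac1{s+1}+\frac{3\sqrt{ds}}{N-1}.
\ee

For accuracy $\epsilon\le1$, take $s=\lceil2/\epsilon\rceil$ and
$N=1+\lceil6\sqrt{ds}/\epsilon\rceil$. The matrix $\Omega$ then has dimension at
most
\be
(d^2d_Bs)^N=\exp\big[O\big(\sqrt d\,\epsilon^{-3/2}\ln(d_B/\epsilon)\big)\big].
\ee
The scale $\exp[\tilde O(\sqrt d)]$ was known for optimizing over separable states
and for testing separability \cite{BKS,JWX}. Observation 5 reaches it for the
value of the linear entropy of entanglement of an arbitrary state.

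\emph{Conclusions.}---We have found the optimal worst-case orders for evaluating
convex roofs on $N$ copies: $N^{-4}$ for polynomial measures and, with a fixed
objective, $N^{-2}$ for the entanglement of formation. We have also given a
program of subexponential size for the linear entropy of entanglement. These are
analytical worst-case guarantees, and they do not describe the lowest levels used
in practice. We have not determined the optimal dependence on the rank. It also
remains open whether state-dependent objectives can beat $N^{-2}$ for $E_F$, and
whether Observation 5 has an analogue for this measure.

\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{equation}{0}

\section*{Supplemental Material}

We use two classical inequalities \cite{DL}. A trigonometric polynomial $p$ of
degree $n$ obeys $|p'|\le n\max|p|$ (Bernstein). An algebraic polynomial of degree
$k$ on $[0,1]$ obeys $|p'|\le2k^2\max|p|$ (Markov).

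\subsection*{Matching three moments}

The following lemma is due to Zhao and Gan \cite{ZG}, and the linear dependence on
$m$ to Zeiss and Berta \cite{ZB}. We include a proof for completeness.

\textbf{Lemma.}---Let $\Lambda$ be a linear functional on real polynomials of
degree at most four on $\mathbb R^m$ that is nonnegative on squares. If $c$ has
degree at most three, $a\ge0$, and $c(x)\ge-a|x|^4$ everywhere, then
$\Lambda(c)\ge-Cma\,\Lambda(|x|^4)$.

{\it Proof.} It suffices to find a random vector $X$ that has the moments of
$\Lambda$ up to degree three and satisfies $\mathbb E|X|^4\le Cm\Lambda(|x|^4)$.
By adding a small Gaussian expectation, rescaling and taking a limit, we may assume
that $\Lambda(1)=1$ and that the covariance $\Sigma$ is positive definite.

Put $\mu=\Lambda(x)$, $z=x-\mu$ and $Z=\Lambda(|z|^4)$. Choose axes $e_i$ with
$\Sigma={\rm diag}(\sigma_i^2)$ and $\sigma_1\le\dots\le\sigma_m$. The
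Cauchy--Schwarz inequality gives $|\mu|^4\le\Lambda(|x|^4)$ and
$(\Tr\Sigma)^2\le Z$. Since $8|x|^4+8|\mu|^4-|z|^4$ is a sum of squares,
$Z\le16\Lambda(|x|^4)$.

Let $\Theta_{ijl}=\Lambda(z_iz_jz_l)$. The $z_i/\sigma_i$ are orthonormal, so
Bessel's inequality gives $\sum_{ijl}\Theta_{ijl}^2/\sigma_i^2\le Z$. Sorting
monomials by their smallest index, we write
\be
\Lambda[(w\cdot z)^3]=\sum_iw_i\,w^TB_iw.
\ee
Here $B_i$ is symmetric, is supported on indices $\ge i$, and has
$|(B_i)_{jl}|\le3|\Theta_{ijl}|$. Its nonzero eigenvalues $\beta_{in}$ thus obey
$\sum_{in}\beta_{in}^2/\sigma_i^2\le9Z$.

For each such eigenvalue $\beta$, with unit eigenvector $f$, define a random jump
and a rate by
\begin{gather}
\xi=b\,[\varepsilon e_i+(1+\varepsilon)\varepsilon'f],\nonumber\\
b=m\beta/(2\sigma_i^2),\qquad p=\sigma_i^2/(3mb^2),
\end{gather}
where $\varepsilon,\varepsilon'$ are independent uniform signs. Then
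$\mathbb E\xi=0$ and
\begin{align}
p\,\mathbb E(w\cdot\xi)^2&=\sigma_i^2[w_i^2+2(f\cdot w)^2]/(3m),\nonumber\\
p\,\mathbb E(w\cdot\xi)^3&=\beta w_i(f\cdot w)^2,\nonumber\\
p\,\mathbb E|\xi|^4&\le41m\beta^2/(12\sigma_i^2).
\end{align}
Let $\Pi_i$ project onto the indices $\ge i$, so that $\sigma_i^2\Pi_i\le\Sigma$.
The second moments above add up to at most
$\sum_i\sigma_i^2(me_ie_i^T+2\Pi_i)/(3m)\le\Sigma$.

For each $(i,n)$, take a Poisson number, with mean $p$, of independent jumps. Let
$Y$ be the sum of all these jumps and of an independent centered Gaussian that
supplies the missing covariance. Cumulants add, and those of a Poisson sum are $p$
times the moments of its jump. Hence $Y$ has mean zero, covariance $\Sigma$ and
third moments $\Theta$, while
\be
\mathbb E|Y|^4=\sum p\,\mathbb E|\xi|^4+(\Tr\Sigma)^2+2\Tr\Sigma^2\le34mZ.
\ee
Now take $X=\mu+Y$. \qed

\subsection*{Proof of Observation 1}

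We begin with Eq.~\eqref{bern}. Write $w={\rm Re}\,\zeta\,u+{\rm Im}\,\zeta\,w'$
with $|\zeta|=|w'|=1$ and ${\rm Re}\langle u|w'\rangle=0$. Then
\be
\hat P(u+\lambda w)=|1+\lambda\zeta|^2\,p(\arg(1+\lambda\zeta)),
\ee
where $p(\theta)=P(u\cos\theta+w'\sin\theta)$ is a trigonometric polynomial of
degree $2k$. Its $j$th derivative is at most $(2k)^j\|P\|$. The first four
derivatives of $|1+\lambda\zeta|^2$ and $\arg(1+\lambda\zeta)$ at $\lambda=0$ are
bounded by absolute constants, so the chain rule gives Eq.~\eqref{bern}.

The first inequality in Eq.~\eqref{main} holds because every decomposition gives a
feasible $\omega$. For the second, we restrict to the range of $\varrho$ and let
$r$ be its dimension. The case $r=1$ is exact, so assume $r\ge2$.

Fix a feasible $\omega$ and set $\ell=\lfloor N/2\rfloor$. For
$R(\psi)=\Tr(M\ketbra\psi^{\otimes N})$ define $L(R)=\Tr(M\omega)$. This is well
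defined, since the $\ketbra\psi^{\otimes N}$ span the operators on $\Sym^N$. A real
polynomial of degree $\ell$ has the form
$h=\langle\gamma|\psi^{\otimes\ell}\otimes\bar\psi^{\otimes\ell}\rangle$. With
$\Gamma$ the transposition of the last $\ell$ copies, the PPT condition gives
\be\label{sq}
L(h^2)=\bra\gamma\omega_{1\ldots2\ell}^\Gamma\ket\gamma\ge0.
\ee

{\it A narrow kernel.}---Let $t=1-|\langle u|\psi\rangle|^2$. If $u$ is drawn from
the uniform measure $du$, then $t$ has density $(r-1)t^{r-2}$ for every $\psi$. Let
$y$ be the orthogonal polynomial of degree $\ell$ for the weight $t^{r-2}(1-t)^2$
on $[0,1]$, with zeros $t_1<t_2<\dots$. Define
\be
g(t)\propto\frac{y(t)}{(t-t_1)(t-t_2)},\qquad q_u(\psi)=(1-t)^3g(t)^2,
\ee
normalized by $\int du\,q_u=1$. Gauss quadrature at the zeros of $y$ has positive
weights and is exact up to degree $2\ell-1$. It thus applies to $(1-t)g^2$,
$t(1-t)g^2$ and $t^2g^2$, and only the nodes $t_1,t_2$ contribute. Consequently,
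\be\label{gauss}
\int du\,q_ut\le t_2,\qquad
\eta:=\int du\,q_u\frac{t^2}{1-t}\le\frac{t_2^2}{1-t_2}.
\ee

To bound $t_2$, let $v(\theta)=\sin^{r-3/2}\!\theta\,\cos^{5/2}\!\theta\;
y(\sin^2\theta)$ and $\nu=2\ell+r+1\ge N$. The Jacobi equation
[Eq.~(4.24.2) of Ref.~\cite{Szego}] reads
\be
v''+\Big[\nu^2-\frac{(r-2)^2-1/4}{\sin^2\theta}-\frac{15/4}{\cos^2\theta}\Big]v=0.
\ee
The interval $[2r/\nu,6r/\nu]$ lies in $(0,1/2]$. On it, the bracket is at least
$\nu^2-\nu^2/3.6-5>(\pi\nu/4)^2$. By Sturm comparison, each open subinterval of
length $4/\nu$ contains a zero of $v$, so there are at least two zeros. Therefore
\be\label{t2}
t_2\le\frac{36r^2}{N^2}\le\frac1{4k^2},\qquad\eta\le C\frac{r^4}{N^4}.
\ee

{\it Local functionals.}---For fixed $u$, let $Q=\openone-\ketbra u$ and
$x=Q\ket\psi/\langle u|\psi\rangle\in u^\perp\cong\mathbb R^{2r-2}$. Then
\be\label{chart}
|x|^2=\frac t{1-t},\qquad\ketbra\psi=(1-t)\ketbra{u+x}.
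\ee
The entries of $(1-t)x=Q\ketbra\psi u\rangle$ are linear in $\ketbra\psi$. So if
$h(x)$ has degree at most four in the real coordinates of $x$, then
$(1-t)^4g^2h(x)$ is a polynomial of degree $2\ell$, and we may define
\be
\Lambda_u(h)=L[q_u(1-t)h(x)].
\ee
For quadratic $h$, the polynomial $(1-t)^2g\,h(x)$ has degree $\ell$, and
Eq.~\eqref{sq} gives $\Lambda_u(h^2)\ge0$. In particular,
$L(q_u)=\Lambda_u(1+|x|^2)\ge0$. From Eqs.~\eqref{gauss} and \eqref{chart},
\begin{gather}
\int du\,\Lambda_u(\bra{u+x}W\ket{u+x})=\Tr(W\varrho),\nonumber\\
\int du\,\Lambda_u(|x|^4)=\eta.\label{sumrules}
\end{gather}
The first of these identities is exact for every $W$, however large.

{\it Boundedness of $L$ on degree $k$.}---Under $U(r)$, the complexified space of
polynomials of degree $N$ is $\bigoplus_{j=0}^N\mathcal H_j$. The $\mathcal H_j$
are the pairwise inequivalent irreducible representations with highest weights
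$(j,0,\dots,0,-j)$. The polynomials of degree $k$ form the sum over $j\le k$. By
Schur's lemma, a linear map that commutes with $U(r)$ cannot raise the degree.

We apply this to $(\mathcal KR)(\psi)=\int du\,q_u(\psi)R(u)$, and invert
$\mathcal K$ as in the kernel method of Ref.~\cite{FF}. Let $R$ have degree $k$.
Write $u=\sqrt{1-t}\,\psi+\sqrt t\,w$ and average $R(u)$ over unit vectors
$w\perp\psi$. The result is a polynomial of degree at most $k$ in $t$. It is
bounded by $\|R\|$ on $[0,1]$ and equals $R(\psi)$ at $t=0$. Markov's inequality
and Eqs.~\eqref{gauss} and \eqref{t2} give
\be
\|\mathcal KR-R\|\le2k^2t_2\|R\|\le\|R\|/2.
\ee
Hence $R=\mathcal KR'$ for some $R'$ of degree $k$ with $\|R'\|\le2\|R\|$. Since
$L(q_u)\,du$ is a probability measure,
\be\label{bounded}
|L(R)|=\Big|\int du\,L(q_u)R'(u)\Big|\le2\|R\|.
\ee

{\it Comparison with the roof.}---Let $J_u(x)$ be the third-order Taylor polynomial
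of $\hat P(u+x)$ at $x=0$, and let $\kappa=\kappa(P)$. The fourth derivatives of
$\hat P$ are homogeneous of degree $-2$, and $|u+\lambda x|\ge1$. Thus, for all
$x\in u^\perp$,
\be\label{taylor}
|\hat P(u+x)-J_u(x)|\le\kappa|x|^4/24.
\ee
Take any $W$ with $\bra\psi W\ket\psi\le P(\psi)$ for all $\psi$. Then
\be
J_u(x)-\bra{u+x}W\ket{u+x}\ge-\kappa|x|^4/24,
\ee
and the left side has degree at most three. We apply the Lemma to $\Lambda_u$ and
integrate over $u$. By Eq.~\eqref{sumrules},
\be\label{LG}
L(G)\ge\Tr(W\varrho)-Cr\kappa\eta,
\ee
where $G(\psi)=\int du\,q_u(1-t)J_u(x)$.

The map $P\mapsto G$ is linear, takes values in the polynomials of degree $N$, and
commutes with $U(r)$. So $G$ has degree $k$. Since $(1-t)\hat P(u+x)=P(\psi)$,
Eq.~\eqref{taylor} gives $\|G-P\|\le\kappa\eta/24$. By Eq.~\eqref{bounded},
$|L(G)-L(P)|\le\kappa\eta/12$. Together with Eqs.~\eqref{t2} and \eqref{LG},
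\be
L(P)\ge\Tr(W\varrho)-C\kappa r^5/N^4.
\ee
Taking the supremum over $W$ and the minimum over $\omega$ proves
Eq.~\eqref{main}. \qed

\subsection*{Proof of Observation 2}

We use a local quartic obstruction, as in Refs.~\cite{ZG,ZB}, and transfer it to
$\Elin$. Constants in this proof may depend on the chosen quartic.

For some $n$ there is an entangled PPT state $\chi$ on $\Sym^2(\mathbb C^n)$
\cite{TG}. Hence there is a form $p(x)=\bra{xx}M\ket{xx}\ge0$ with
$\Tr(M\chi)<0$. This form is not a sum of squares of real quadratic forms on
$\mathbb R^{2n}$. Indeed, averaging such a sum over the phase of $x$ leaves terms
$|\langle\gamma|xx\rangle|^2$ and $\bra xB\ket x^2$ with Hermitian $B$, and $\chi$
is nonnegative on both.

On $\mathbb Cu\oplus\mathbb C^n$ let $P(\psi)=p(Q\psi)$, where $Q$ projects onto
$\mathbb C^n$. This polynomial has degree two and minimum zero. Let $-\epsilon_N$
be the minimum of $L(P)$ over symmetric $N$-copy states that are PPT for all
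bipartitions. The maximally mixed symmetric state is strictly feasible when the
partial transposes are viewed on $\Sym^a\otimes\Sym^{N-a}$. Semidefinite duality
therefore gives, on unit vectors,
\be\label{sos}
P(\psi)+\epsilon_N=|h(\psi)|^2,
\ee
where the entries of the vector $h$ have total degree $N$ in $\psi,\bar\psi$.

Suppose that $N^4\epsilon_N\to0$ along a subsequence. Use spherical coordinates
$\theta\in[-\pi,\pi]^{2n}$ on the unit sphere of $\mathbb Ru\oplus\mathbb C^n$,
with $\psi(\theta)=u+\theta+O(|\theta|^2)$. Then $h$ is a trigonometric polynomial
of degree at most $N$ in each angle, and $|h|\le C(|\theta|^2+N^{-2})$.

Let $b$ be smooth and compactly supported, with $b=1$ on $[-1,1]$. Convolution with
the kernel $K$ that has Fourier coefficients $\prod_ib(j_i/N)$ reproduces $h$. By
Poisson summation, for multi-indices $|\beta|\le4$,
\be
|\partial^\beta K(\theta)|\le CN^{2n+|\beta|}(1+N|\theta|)^{-2n-3}.
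\ee
It follows that $|\partial^\beta h(0)|\le CN^{|\beta|-2}$. So the homogeneous
Taylor terms $h_0,\dots,h_4$ of $z\mapsto N^2h(\psi(z/N))$ have bounded
coefficients. At orders zero, two and four, Eq.~\eqref{sos} gives
\begin{gather}
|h_0|^2=N^4\epsilon_N,\qquad|h_1|^2+2{\rm Re}\langle h_0|h_2\rangle=0,\nonumber\\
|h_2|^2+2{\rm Re}\langle h_1|h_3\rangle+2{\rm Re}\langle h_0|h_4\rangle=p.
\end{gather}
Thus $h_0\to0$, $h_1\to0$ and $|h_2|^2\to p$. The cone of sums of squares of
quadratic forms is closed, so this is a contradiction. Hence
$\epsilon_N\ge c/N^4$ for large $N$.

It remains to realize $P$ as a linear entropy (compare Ref.~\cite{HM}). Choose an
orthonormal basis $G_1,\dots,G_J$ of Hermitian operators in which
$P=\sum_jm_j\langle G_j\rangle^2$. Since $\sum_j\langle G_j\rangle^2=1$ on pure
states, there are constants $a_0$ and $a_1>0$ and Hermitian contractions $B_j$ with
$\sum_j\langle B_j\rangle^2=a_0-a_1P$. Set $E_{j\pm}=(\openone\pm B_j)/(2J)$ and
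define the isometry
\be
V\ket\psi=\sum_{j,\pm}\ket{j\pm}_A\otimes
\big(\ket{j\pm}\otimes E_{j\pm}^{1/2}\ket\psi\big)_B.
\ee
The reduced state on $A$ has eigenvalues $\langle E_{j\pm}\rangle$. Therefore
$\Elin(V\psi)=a+a'P(\psi)$ for a constant $a$ and $a'=a_1/(2J^2)$. Apply
$V^{\otimes N}$ to the optimal $\omega$, which preserves symmetry and all PPT
conditions, and let $\varrho_N$ be the marginal. Then $\Elin(\varrho_N)\ge a$,
while $\Elin^{(N)}(\varrho_N)\le a-a'\epsilon_N$. \qed

\subsection*{Proof of Observation 3}

Let $k$ be the largest power of two with $k\le N/(12r^{5/4})$, and let $P_j$ be a
best approximation of degree $j$ to $f$. We have $\kappa(P_1)=0$ and
$\|P_{2j}-P_j\|\le2Aj^{-\alpha}$. Summing Eq.~\eqref{bern} over
$j=1,2,4,\dots,k/2$ gives $\kappa(P_k)\le C_\alpha Ak^{4-\alpha}$. The polynomial
$P=P_k-Ak^{-\alpha}$ satisfies $f-2Ak^{-\alpha}\le P\le f$ and has the same
$\kappa$. Since $r^5/N^4\le k^{-4}$, Observation 1 bounds the total error by
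$C_\alpha Ak^{-\alpha}$. Finally, $k>N/(24r^{5/4})$. \qed

\subsection*{Proof of Observation 4}

Equation~\eqref{eof} was derived in the main text. For the converse, let $P$ have
degree $N$. Average it over the relative phase in
$\sqrt{1-x}\ket{00}+e^{i\vartheta}\sqrt x\ket{11}$. This gives a polynomial of
degree at most $N$ in $x=\sin^2(\phi/2)$, and so a trigonometric polynomial $p$ of
degree $N$ in $\phi$. By Eq.~\eqref{series}, the entropy of these states is
\be
s(\phi)={\rm const}-2\sum_{j=2,4,\dots}\frac{\cos(j\phi)}{j(j^2-1)},
\ee
and $\|s-p\|\le\|S-P\|$. The de la Vall\'ee Poussin mean $\mathcal V$ has norm at
most three. Its Fourier multipliers lie in $[0,1]$, equal one for $|j|\le N$, and
vanish for $|j|\ge2N$ \cite{DL}. Therefore
\be
4\|s-p\|\ge|s(0)-\mathcal Vs(0)|\ge\sum_{i\ge N}\frac2{(2i)^3}\ge\frac1{8N^2}.
\ee
\qed

\subsection*{Proof of Observation 5}

For the first inequality we use Maurey's sampling argument \cite{Maurey}. Draw $s$
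eigenvectors of $\psi_A$ independently, with the eigenvalues as probabilities, and
let $\sigma$ be the mean of their projectors. Then
$\mathbb E\|\psi_A-\sigma\|_2^2=\Elin(\psi)/s$. Some $\sigma$ of rank at most $s$
does at least as well, and it has a purification $\varphi$ on $A'K$. For this
choice, Eq.~\eqref{sketch} is at most $(1+1/s)\Elin(\psi)$. Doing so for each member
of an optimal decomposition gives a feasible $\Omega$, and hence
$\tilde E(\varrho)\le\Elin(\varrho)$.

For the second inequality we use the argmax method of Ref.~\cite{JWX}. Let $W$
satisfy $\bra\psi W\ket\psi\le\Elin(\psi)$ for all $\psi$. Compress
$M-W_{A_1B_1}$ to $\Sym^N(AB)\otimes\Sym^N(A'K)$, and let $\Psi$ be an eigenvector
for the lowest eigenvalue $\lambda$. Choose unit vectors $u,v$ that maximize
$|\langle u^{\otimes N}v^{\otimes N}|\Psi\rangle|$, and scale $\Psi$ so that this
overlap is one. For $x\perp u$ and $y\perp v$,
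\begin{multline}\label{argmax}
|\langle(u+x)^{\otimes N}(v+y)^{\otimes N}|\Psi\rangle|\\
\le(1+|x|^2)^{N/2}(1+|y|^2)^{N/2}.
\end{multline}
The terms of first order in $x,y$ must vanish. Hence, contracting all but one or
two copies of $\Psi$ with $u$ and $v$ leaves
\be
u,\quad v,\quad u\otimes u+X,\quad u\otimes v+Z,\quad v\otimes v+Y,
\ee
according to which copies are kept. Here $X\in\Sym^2(u^\perp)$,
$Z\in u^\perp\otimes v^\perp$ and $Y\in\Sym^2(v^\perp)$. At second order,
Eq.~\eqref{argmax} gives
\begin{multline}
{\rm Re}\Big[\tbinom N2\big(\langle xx|X\rangle+\langle yy|Y\rangle\big)
+N^2\langle xy|Z\rangle\Big]\\ \le\tfrac N2(|x|^2+|y|^2).
\end{multline}
Adding the same inequality for $(ix,-iy)$ cancels $X$ and $Y$. Viewed as a matrix,
$Z$ therefore has operator norm at most $1/N$. Setting $x=0$ and using the Takagi
factorization of the symmetric matrix $Y$, we find that its operator norm is at
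most $1/(N-1)$.

Now take the overlap of the eigenvalue equation with
$u^{\otimes N}v^{\otimes N}$. It gives
\begin{align}
\lambda={}&\Elin(u)+\|u_A-v_{A'}\|_2^2-\bra uW\ket u\nonumber\\
&-2\bra{uv}\mathcal F_{AA'}\ket Z+\bra{vv}\mathcal F_{A_1'A_2'}\ket Y.
\end{align}
The first line is nonnegative, and $W$ does not occur in the second. Across
$AB:A'K$, the Schmidt rank of the unit vector $\mathcal F_{AA'}\ket{uv}$ is the
product of those of $u$ and $v$, so it is at most $ds$. Viewed as a matrix, this
vector thus has trace norm at most $\sqrt{ds}$. The same holds for
$\mathcal F_{A_1'A_2'}\ket{vv}$ across the two auxiliary copies. Consequently,
\be
\lambda\ge-\delta,\qquad\delta=3\sqrt{ds}/(N-1).
\ee
Every feasible $\Omega$ then obeys $\Tr(M\Omega)\ge\Tr(W\varrho)-\delta$. By
Eq.~\eqref{dual}, $\tilde E(\varrho)\ge\frac s{s+1}[\Elin(\varrho)-\delta]$. Since
$\Elin\le1$, this proves Eq.~\eqref{sqrtd}. \qed

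\begin{thebibliography}{99}

\bibitem{BDSW} C.~H. Bennett, D.~P. DiVincenzo, J.~A. Smolin, and W.~K. Wootters,
Phys. Rev. A {\bf 54}, 3824 (1996).

\bibitem{CKW} V.~Coffman, J.~Kundu, and W.~K. Wootters,
Phys. Rev. A {\bf 61}, 052306 (2000).

\bibitem{TMG} G.~T\'oth, T.~Moroder, and O.~G\"uhne,
Phys. Rev. Lett. {\bf 114}, 160501 (2015); arXiv:1409.3806.

\bibitem{DPS} A.~C. Doherty, P.~A. Parrilo, and F.~M. Spedalieri,
Phys. Rev. A {\bf 69}, 022308 (2004).

\bibitem{CGR} A.~van Cleemput, O.~G\"uhne, and A.~Rico, arXiv:2610.37785.

\bibitem{NOP} M.~Navascu\'es, M.~Owari, and M.~B. Plenio,
Phys. Rev. A {\bf 80}, 052306 (2009).

\bibitem{FF} K.~Fang and H.~Fawzi, Math. Program. {\bf 190}, 331 (2021).

\bibitem{ZG} Y.~Zhao and T.~Gan, arXiv:2610.26976, Sec.~10.4.

\bibitem{Blom} A.~Taveira Blomenhofer {\it et al.}, arXiv:2610.24638.

\bibitem{ZB} J.~A. Zeiss and M.~Berta, arXiv:2612.25029, Theorem~1 and Sec.~4.1.

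\bibitem{Nielsen} M.~A. Nielsen, Phys. Rev. A {\bf 61}, 064301 (2000).

\bibitem{Legendre} O.~G\"uhne, M.~Reimpell, and R.~F. Werner,
Phys. Rev. Lett. {\bf 98}, 110502 (2007); J.~Eisert, F.~G.~S.~L. Brand\~ao, and
K.~M.~R. Audenaert, New J. Phys. {\bf 9}, 46 (2007).

\bibitem{QFI} G.~T\'oth and D.~Petz, Phys. Rev. A {\bf 87}, 032324 (2013);
S.~Yu, arXiv:1302.5311.

\bibitem{Ragozin} D.~L. Ragozin, Trans. Amer. Math. Soc. {\bf 150}, 41 (1970).

\bibitem{WBS} T.~P. Wihler, B.~Bessire, and A.~Stefanov,
J. Phys. A {\bf 47}, 245201 (2014).

\bibitem{JWX} F.~G. Jeronimo, P.~Wu, and H.~Xu, arXiv:2608.02590.

\bibitem{BKS} B.~Barak, P.~K. Kothari, and D.~Steurer,
in {\it Proceedings of STOC 2017}.

\bibitem{DL} R.~A. DeVore and G.~G. Lorentz, {\it Constructive Approximation}
(Springer, Berlin, 1993).

\bibitem{Szego} G.~Szeg\H{o}, {\it Orthogonal Polynomials}, 4th ed.
(AMS, Providence, 1975).

\bibitem{TG} G.~T\'oth and O.~G\"uhne, Phys. Rev. Lett. {\bf 102}, 170503 (2009).

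\bibitem{HM} A.~W. Harrow and A.~Montanaro, J. ACM {\bf 60}, 3 (2013).

\bibitem{Maurey} G.~Pisier, {\it Remarques sur un r\'esultat non publi\'e de
B.~Maurey}, S\'eminaire d'Analyse Fonctionnelle (1980--81). For related uses in
quantum information, see F.~G.~S.~L. Brand\~ao and A.~W. Harrow, arXiv:1509.05065.

\end{thebibliography}
\end{document}
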